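\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{algorithm,algorithmic,graphicx}
\usepackage{hyperref}
\usepackage{cleveref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\epsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\mo}{\mathcal{O}}
\newcommand{\tmo}{\tilde{\mathcal{O}}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}

\title{Nearly Optimal Phase Factor Finding for Quantum Signal Processing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
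We give two algorithms that together compute the phase factors of quantum signal processing in nearly optimal time. Let the target polynomial have degree $n$ and sup norm at most $1-\eta$, let $\eps$ be the accuracy, and put $L=\log(n/(\eta\eps))$. The first algorithm, ``Multirate Layer Stripping,'' inverts the nonlinear Fourier transform in $\mo(n\log n\log L)$ operations, compared with $\mo(n\log^2 n)$ for the inverse nonlinear FFT. The second, ``Windowed Weiss,'' finds the complementary polynomial in $\mo(n\log n+n\log^4L)$ operations, which removes the factor $1/\eta$ from the cost of the Weiss algorithm. Both come with a rounding error analysis. As a consequence, every admissible target, including one of norm exactly $1$, can be realized to accuracy $\eps$ in $\tmo(n\log(1/\eps))$ bit operations. This matches a lower bound up to polylogarithmic factors.
\end{abstract}

\maketitle

\section{Introduction}

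\subsection{Background and Problem Setup}
Quantum signal processing (QSP) encodes a polynomial in a product of $2\times2$ unitary matrices \cite{LC17,GSLW19}. It underlies quantum algorithms for Hamiltonian simulation, linear systems and eigenvalue problems; see the survey \cite{Lin25}. Before such an algorithm can run, a classical computer has to find the angles in the product.

For $x\in[-1,1]$ and $\Phi=(\phi_0,\ldots,\phi_n)$, let
\begin{equation}
U(x,\Phi)=e^{\I\phi_0\sigma_z}\prod_{j=1}^n\left[W(x)e^{\I\phi_j\sigma_z}\right],\qquad
W(x)=\begin{pmatrix}x&\I\sqrt{1-x^2}\\ \I\sqrt{1-x^2}&x\end{pmatrix},
\end{equation}
where $\sigma_z=\diag(1,-1)$. Write $g(x,\Phi)$ for the imaginary part of the upper left entry. A \emph{target} is a real polynomial $f$ of degree at most $n$, with the parity of $n$, such that $\norm{f}_\infty:=\max_{[-1,1]}|f|\le1$. It is specified by its Chebyshev coefficients. We seek symmetric phase factors, $\phi_j=\phi_{n-j}$, with $g(\cdot,\Phi)=f$.

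Let $\mathbf S_\eta$ be the set of targets with $\norm f_\infty\le1-\eta$, where $0<\eta<1$. Small $\eta$ is called the \emph{fully-coherent} regime. Each $f\in\mathbf S_\eta$ has a distinguished sequence of symmetric phase factors, the \emph{maximal solution} \cite{WDL22,ALM26}, whose definition is recalled in \Cref{sec: review}.

An \emph{operation at precision $p$} is an arithmetic operation or a comparison on floating point numbers with $p$ bits. It costs $\mo(p\log p)$ bit operations \cite{HH21}. An elementary function is charged as $\mo(\log p)$ operations \cite{Bre76}, and input coefficients are read to the working precision. We write $\tmo(N)$ for $\mo(N\polylog N)$. Throughout, $n\ge2$, $0<\eps\le1/2$, and
\[
L:=\log\frac{n}{\eta\eps}.
\]

\subsection{Main results}
The fastest known method that covers all regimes has two stages. The Weiss algorithm \cite{ALM26} builds a complementary polynomial using FFTs of length $\mo(nL/\eta)$. The inverse nonlinear FFT \cite{NSYL25} then extracts the phase factors in $\mo(n\log^2n)$ operations. We replace both stages, the second in \Cref{sec: MLS} and the first in \Cref{sec: WW}, and obtain the following result.

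\begin{theorem}\label{thm: main}
Let $f\in\mathbf S_\eta$ have maximal solution $\Phi$. A deterministic algorithm (\Cref{alg: main}) returns a symmetric $\hat\Phi$ with $\max_j|\hat\phi_j-\phi_j|\le\eps$. It uses
\[
\mo(n\log n\log L)\ \text{ operations at precision }\mo(L)
\]
and $\mo(n\log^4L)$ operations at precision $\mo(L\log L)$. Its bit complexity is
\[
\mo\bigl(nL(\log n\log^2L+\log^6L)\bigr)=\tmo\bigl(n\log\tfrac1{\eta\eps}\bigr).
\]
\end{theorem}

Thus the number of operations depends on $\eta$ and $\eps$ only through $\log\log(1/(\eta\eps))$. If $1/(\eta\eps)$ is polynomial in $n$, it is $\mo(n\log n\log\log n)$. The longer numbers can be split into $\mo(\log L)$ words of $\mo(L)$ bits. The whole computation then runs at precision $\mo(L)$, with $\log^6L$ in place of $\log^4L$ in the operation count.

In applications one usually needs only that the phase factors reproduce $f$. In that case no margin is required.

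\begin{theorem}\label{thm: residual}
For every target $f$ with $\norm f_\infty\le1$, a deterministic algorithm returns a symmetric $\hat\Phi$ with $\norm{g(\cdot,\hat\Phi)-f}_\infty\le\eps$. The bounds of \Cref{thm: main} hold for it with $L=\log(n/\eps)$. In particular, it uses $\tmo(n\log(1/\eps))$ bit operations.
\end{theorem}

Up to polylogarithmic factors, neither bit complexity can be improved.

\begin{theorem}\label{thm: lower}
\emph{(i)} An algorithm with the accuracy guarantee of \Cref{thm: residual} writes at least $(\lfloor n/2\rfloor+1)\log_2(1/\eps)-1$ bits on some input.

\emph{(ii)} Suppose that reading a Chebyshev coefficient to within $2^{-t}$ costs $t$ bit operations. Let $\eta\le1/4$ and $m=\lceil\log_2(1/\eta)\rceil$. Let $n\ge2m^3$ be even and $\eps\le1/(1000m(n+1))$. Then a deterministic algorithm with the accuracy guarantee of \Cref{thm: main} uses $\Omega(n\log(1/(\eta\eps)))$ bit operations on some input.
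\end{theorem}

These results are asymptotic. The constants are not optimized, the second algorithm calls Pan's factorization method \cite{Pan02}, and we report no experiments. We make no claim about speed in double precision.

\subsection{Related works}
\Cref{table: compare} lists the bounds closest to ours. The first constructive methods find the complementary polynomial from the roots of $1-f^2$ \cite{GSLW19,Haa19}. They need no margin, but Haah's analysis uses $\mo(n\log(n/\eps))$ bits of precision. Iterative methods \cite{DLNW24a,DLNW24b} work at low precision, although their convergence is proved only for part of the targets.

The link between QSP and the nonlinear Fourier transform (NLFT) \cite{AMT24} led to the provably stable Riemann--Hilbert--Weiss algorithm \cite{ALM26}. Ni and Ying \cite{NY24} reduced its cost from quartic to quadratic in $n$ with the Half Cholesky method, and gave a fast fixed point iteration (FFPI) for small targets. Ni, Sarkar, Ying and Lin \cite{NSYL25} then introduced the inverse nonlinear FFT (INLFFT), which is related to superfast Toeplitz solvers \cite{AG88} and to fast inverse scattering \cite{WP15}. Ni and Ying \cite{NY26} recently showed that $\mo(L)$ bits suffice for it.

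The NLFT methods sample $\log(1-f^2)$ on a uniform grid, as does the completion method of \cite{BS25}. The grid has to be refined as $\eta$ decreases. Peng \cite{Pen26} samples a logarithmic derivative instead, scales the target to norm $0.3$, and leaves the case $\norm f_\infty\to1$ open. We know of no earlier bound that is nearly linear in $n$ and polylogarithmic in $1/\eta$.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.4}
\resizebox{\textwidth}{!}{%
\begin{tabular}{c|c|c|c}
\hline\hline
Algorithm & Targets & Operations & Bit operations\\ \hline
Root finding \cite{Haa19} & $\norm f_\infty\le1$ & -- & $\tmo(n^3\polylog\eps^{-1})$\\
Half Cholesky \cite{NY24} & $\mathbf S_\eta$ & $\mo(n^2+N\log N)$ & $\tmo(n^2L+n\eta^{-1}L^2)$\\
FFPI \cite{NY24} & $\norm{\hat f}_1<0.861$ & $\mo(n\log^2n\log\eps^{-1})$ & $\tmo(nL^2)$\\
Weiss and INLFFT \cite{NSYL25,NY26} & $\mathbf S_\eta$ & $\mo(n\log^2n+N\log N)$ & $\tmo(n\eta^{-1}L^2)$\\ \hline
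\Cref{thm: main} & $\mathbf S_\eta$ & $\mo(n\log n\log L+n\log^4L)$ & $\tmo(nL)$\\
\Cref{thm: residual} & $\norm f_\infty\le1$ & the same, with $L=\log(n/\eps)$ & $\tmo(n\log\eps^{-1})$\\ \hline\hline
\end{tabular}}
\caption{Cost of phase factor finding. Here $N=\mo(nL/\eta)$ is the grid size of the Weiss algorithm, and $\hat f$ is the vector of Chebyshev coefficients. In rows two to four, the bit cost is the operation count multiplied by the cost of arithmetic at precision $\mo(L)$.}
\label{table: compare}
\end{table}

Several of our tools are borrowed. The recursion in \Cref{sec: MLS} is that of \cite{NSYL25}; a version that stores samples and applies exact frequency projections is described in \cite{AT26}. Its error analysis adapts the composition of backward errors in \cite{NY26}. Half-band filters are standard in multirate signal processing \cite{Vai93}, and local interpolation between the levels of a tree is familiar from multipole methods \cite{SLC97}. The new point is that layer stripping needs no exact projection, so a short filter can replace every long FFT in the recursion.

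In \Cref{sec: WW} we follow an idea of Moroz \cite{Mor21}, who evaluates a polynomial and isolates its roots by splitting it into about $n/L$ local polynomials of degree about $L$. Gaussian smoothing followed by deconvolution comes from the nonuniform FFT \cite{DR93}. The new point there is to localize the logarithm, so that no root has to be isolated or matched between neighboring pieces.

\subsection{Organization of the paper}
\Cref{sec: MLS} develops Multirate Layer Stripping, and \Cref{sec: WW} develops the Windowed Weiss algorithm. Each of them derives the method first and then treats its complexity and stability. \Cref{sec: proofs} combines the two and proves \Cref{thm: main,thm: residual,thm: lower}.

\section{Multirate algorithm for the inverse NLFT}\label{sec: MLS}

\subsection{Review of NLFT and layer stripping}\label{sec: review}
Let $\TT$ be the unit circle. For a Laurent polynomial $Y$ with scalar, vector or matrix coefficients, $Y^*$ is its pointwise adjoint on $\TT$, and $\norm Y$ is the Euclidean norm of all its coefficients. The projections $P_-$ and $P_+$ keep the negative and the nonnegative powers of $z$, respectively.

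For $\Phi\in\RR^k$, define
\[
\Theta_\Phi(z)=R(\phi_0)\Delta(z)\cdots R(\phi_{k-1})\Delta(z),\qquad
R(\phi)=\begin{pmatrix}\cos\phi&-\sin\phi\\ \sin\phi&\cos\phi\end{pmatrix},\quad \Delta(z)=\diag(1,z).
\]
This matrix is unitary on $\TT$. By induction on $k$,
\begin{equation}\label{eq: Theta form}
\Theta_\Phi=\begin{pmatrix}u&-z^kv^*\\ v&z^ku^*\end{pmatrix},\qquad
(u_0,v_{k-1})=(\cos\phi_{k-1},\sin\phi_{k-1})\prod_{j<k-1}\cos\phi_j,
\end{equation}
where $u=\sum u_jz^j$ and $v=\sum v_jz^j$ are real polynomials of degree less than $k$. The pair $(u^*,v)$ is the NLFT of the sequence $(\tan\phi_j)$.

We use two known facts, with $k=n+1$ \cite{Tsa05,AMT24,NSYL25}. First,
\begin{equation}\label{eq: QSP NLFT}
g(\cos\theta,\Phi)=\Re\bigl(e^{-\I n\theta}v(e^{2\I\theta})\bigr).
\end{equation}
Second, let $A$ and $b$ be real polynomials of degree at most $n$ with $|A|^2+|b|^2=1$ on $\TT$ and $A(0)>0$. Then exactly one $\Phi\in(-\pi/2,\pi/2)^{n+1}$ has $(u,v)=(A,b)$.

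Given $f\in\mathbf S_\eta$, define $b$ by $b(e^{2\I\theta})=e^{\I n\theta}f(\cos\theta)$. By the Fej\'er--Riesz theorem, there is a unique polynomial $A$ with $|A|^2=1-|b|^2$ on $\TT$, with $A(0)>0$, and with no zeros in the closed unit disk. This \emph{outer complement} is real and has degree at most $n$. The maximum principle gives
\begin{equation}\label{eq: A bounds}
\sqrt\eta\le|A(z)|\le1\qquad(|z|\le1).
\end{equation}
The maximal solution is the $\Phi$ that corresponds to $(A,b)$. Reversing $\Phi$ replaces $(u,v)$ by $(u,z^nv^*)$, and $b=z^nb^*$, so $\Phi$ is symmetric. By \eqref{eq: QSP NLFT}, it satisfies $g(\cdot,\Phi)=f$.

Layer stripping chooses the angles one at a time so that $\Theta_\Phi^*X$ has no negative powers, where $X=(A,b)^T$. For any $\Phi\in\RR^k$ and any real polynomial vector $X$, we measure the failure of this condition by
\[
\res(\Phi,X):=\norm{P_-(\Theta_\Phi^*X)}.
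\]
The residual depends only on $X\bmod z^k$, and it is $1$-Lipschitz in $X$. For a concatenation $\Phi=(\Phi',\Phi'')$,
\begin{equation}\label{eq: res split}
\res(\Phi,X)^2=\res(\Phi',X)^2+\res\bigl(\Phi'',P_+(\Theta_{\Phi'}^*X)\bigr)^2 .
\end{equation}
To see this, put $Y_\pm=P_\pm(\Theta_{\Phi'}^*X)$. Then $\Theta_{\Phi''}^*Y_-$ has only negative powers and has norm $\norm{Y_-}$. It is orthogonal to $\Theta_{\Phi''}^*Y_+$, and hence to $P_-(\Theta_{\Phi''}^*Y_+)$. Identity \eqref{eq: res split} is a residual form of \cite[Lemma 3.2]{NY26}.

\subsection{Changing the sampling rate with a short filter}\label{sec: filter}
In a divide-and-conquer version of layer stripping, a subproblem of size $k$ uses FFTs of length about $k$. This is the source of the second factor $\log n$. We store samples throughout and pass between grids with a local filter.

Fix a power of two $\Lambda\ge64$ and put $\delta=e^{-2\Lambda}$. Unless stated otherwise, the precision is $C\Lambda$ for a sufficiently large absolute constant $C$. Both of our algorithms use the Gaussian
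\[
G(t)=\sqrt{4\Lambda/\pi}\,e^{-4\Lambda t^2},\qquad \hat G(q)=\int_\RR G(t)e^{-\I qt}\,dt=e^{-q^2/(16\Lambda)}.
\]
The inequality $\operatorname{erfc}(x)\le e^{-x^2}$ and a geometric series give
\begin{equation}\label{eq: G tails}
\int_{|t|>\pi/4}G(t)e^{t^2}\,dt\le2e^{-2.4\Lambda},\qquad \sum_{q\in\ZZ,\ |q|\ge8\Lambda}\hat G(q)\le4e^{-4\Lambda}.
\end{equation}

An \emph{array of size $N$} is a vector or matrix valued function $X$ on the $N$-th roots of unity. It can be written as $X(z)=\sum_{j\in\ZZ_N}X_jz^j$. Its norm $\norm X=(\sum_j\norm{X_j}^2)^{1/2}$ is also the root mean square of its samples, so each sample has norm at most $\sqrt N\norm X$. For $m\le N$, put
\[
[X]_m:=\sum_{0\le j<m}(\Re X_j)z^j .
\]

Let $J=[-\pi/4,3\pi/4)+2\pi\ZZ$ and $\chi=G*\mathbf 1_J$. For a power of two $k\ge2$ and $j\in\ZZ_{2k}$, set $\chi_j=\chi(\pi j/k)$ if $k>8\Lambda$, and $\chi_j=\mathbf 1_J(\pi j/k)$ otherwise. In both cases, by \eqref{eq: G tails},
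\begin{equation}\label{eq: chi}
0\le\chi_j\le1,\qquad\chi_j+\chi_{j+k}=1,\qquad \chi_j\ge1-\delta\ \text{ for }0\le j\le k/2.
\end{equation}
For $X$ of size $2k$ and $Y$ of size $k$, define arrays $\dn X$ of size $k$ and $\up Y$ of size $2k$ by
\[
(\dn X)_j=\chi_jX_j+\chi_{j+k}X_{j+k},\qquad(\up Y)_j=\chi_jY_{j\bmod k}.
\]
By \eqref{eq: chi}, both maps have norm at most $1$, and
\begin{align}
\norm{[\dn X]_{k/2}-[X]_{k/2}}&\le\sqrt2\,\delta\norm X&&\text{for every }X,\label{eq: down}\\
\norm{\up Y-Y}&\le\sqrt2\,\delta\norm Y&&\text{for every polynomial }Y\text{ of degree at most }k/2.\label{eq: up}
\end{align}

Let $F$ be the map that multiplies $X_j$ by $\chi_j$. We obtain $\dn X$ by keeping every other sample of $FX$. We obtain $\up Y$ by applying $F$ to the array $(1+z^k)Y$, whose samples are alternately $2Y(z)$ and $0$. If $k\le8\Lambda$, we apply $F$ with two FFTs of length $2k$. If $k>8\Lambda$, the Fourier series of $\chi$ gives
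\[
(FX)(z)=\sum_{l\in\ZZ}c_lX(ze^{\I\pi l/k}),\qquad c_0=\frac12,\quad c_l=\hat G(l)\,e^{-\I\pi l/4}\,\frac{\sin(\pi l/2)}{\pi l}\quad(l\ne0).
\]
Discarding the terms with $|l|\ge8\Lambda$ changes $F$ by at most $4e^{-4\Lambda}$ in norm. What remains is a cyclic convolution with fewer than $16\Lambda$ weights. We carry it out on overlapping blocks, using FFTs of length $32\Lambda$ that each produce $16\Lambda$ outputs.

In both cases $\dn$ and $\up$ cost $\mo(k\log\Lambda)$ operations. Every sample enters $\mo(1)$ transforms of length $\mo(\Lambda)$. By the error bound for the FFT \cite[Theorem 24.2]{Hig02}, the relative rounding error is at most a polynomial in $\Lambda$ times the unit roundoff. Hence \emph{the computed $\dn X$ and $\up Y$ differ from the exact ones by at most $\delta\norm X$ and $\delta\norm Y$.}

\subsection{The recursion}
A subproblem of size $k$ receives an array $X$ of size $2k$, of which only $[X]_k$ matters. The other coefficients are arbitrary and are never removed exactly. They cause no harm because, for $\Phi'\in\RR^{k/2}$, the pointwise product $\Theta_{\Phi'}^*X$ on the grid satisfies
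\begin{equation}\label{eq: no wrap}
[\Theta_{\Phi'}^*X]_{k/2}=P_+\bigl(\Theta_{\Phi'}^*[X]_k\bigr)\bmod z^{k/2}.
\end{equation}
Indeed, $\Theta_{\Phi'}$ has real coefficients and degree at most $k/2$. For $0\le j<k/2$, the $j$-th coefficient of the product therefore involves only $X_j,\ldots,X_{j+k/2}$, and these indices lie in $[0,k)$. This leads to \Cref{alg: MLS}.

\begin{algorithm}[htbp]
\caption{``Multirate Layer Stripping,'' $\mathrm{MLS}(k,X)$}
\label{alg: MLS}
\begin{algorithmic}
\STATE \textbf{Input:} A power of two $k$, and an array $X$ of size $2k$ with values in $\mathbb C^2$.
\IF{$k=1$}
\STATE Let $(x,y)^T=\Re(X(1)+X(-1))/2$, and let $\hat\Phi=\arctan(y/x)$, or $\pi/2$ if $x=0$.
\STATE Let $\hat\Theta$ consist of the samples of $R(\hat\Phi)\Delta(z)$ at $z=\pm1$.
\ELSE
\STATE Compute $(\Phi',\hat\Theta')=\mathrm{MLS}(k/2,\dn X)$ and $T'=\up\hat\Theta'$.
\STATE Form $Y=(T')^*X$ pointwise.
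\STATE Compute $(\Phi'',\hat\Theta'')=\mathrm{MLS}(k/2,\dn Y)$ and $T''=\up\hat\Theta''$.
\STATE Let $\hat\Phi=(\Phi',\Phi'')$, and form $\hat\Theta=T'T''$ pointwise.
\ENDIF
\STATE \textbf{Output:} Angles $\hat\Phi\in[-\pi/2,\pi/2]^k$, and the array $\hat\Theta$ of size $2k$.
\end{algorithmic}
\end{algorithm}

\subsection{Complexity Analysis}\label{sec: MLS complexity}
Apart from its two recursive calls, a call of size $k\ge2$ performs four changes of grid and two pointwise products. These cost $\mo(k\log\Lambda)$ operations. A call of size $1$ costs $\mo(\log\Lambda)$. The weights and the roots of unity are tabulated once, in $\mo(k\log\Lambda)$ operations. Summing over the $1+\log_2k$ levels, $\mathrm{MLS}(k,X)$ takes
\[
\mo(k\log(2k)\log\Lambda)
\]
operations at precision $\mo(\Lambda)$.

\subsection{Stability Analysis}
The next theorem accounts for both rounding and filter errors. It makes no assumption on the input array.

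\begin{theorem}\label{thm: MLS}
If $k^3\delta\le10^{-3}$, the computed output of $\mathrm{MLS}(k,X)$ satisfies
\begin{equation}\label{eq: MLS bounds}
\norm{\hat\Theta-\Theta_{\hat\Phi}}\le20k^2\delta,\qquad\res(\hat\Phi,[X]_k)\le20k^3\delta\norm X .
\end{equation}
\end{theorem}

\begin{proof}
For $k=1$, the residual is $|y\cos\hat\Phi-x\sin\hat\Phi|$ with $(x,y)^T=[X]_1$. It vanishes in exact arithmetic, and rounding makes it at most $\delta\norm X$. The error in $\hat\Theta$ is at most $\delta$.

Let $k\ge2$, and assume \eqref{eq: MLS bounds} for $k/2$. Then $\norm{\hat\Theta'-\Theta_{\Phi'}}\le5k^2\delta$. Since $\norm{\Theta_{\Phi'}}=\sqrt2$, we also have $\norm{\hat\Theta'}\le2$. By \eqref{eq: up} and the error bound for the computed $\up$,
\[
\norm{T'-\Theta_{\Phi'}}\le5k^2\delta+2\delta+2\delta\le6k^2\delta .
\]
Each sample of $T'-\Theta_{\Phi'}$ thus has norm at most $\sqrt{2k}\cdot6k^2\delta\le6k^3\delta\le0.006$. The same bounds hold for $T''-\Theta_{\Phi''}$. The exact factors are unitary at every grid point, and rounding in the product contributes at most $\delta$. Therefore
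\[
\norm{\hat\Theta-\Theta_{\Phi'}\Theta_{\Phi''}}\le2.006\cdot6k^2\delta+\delta\le20k^2\delta .
\]

For the residual, we may assume $\norm X=1$. The pointwise bound above gives
\[
\norm{Y-\Theta_{\Phi'}^*X}\le6k^3\delta+\delta\le7k^3\delta,
\]
so $\norm Y\le1.01$. Let $X'$ and $X''$ be the computed $\dn X$ and $\dn Y$. Both have norm at most $1.02$, and \eqref{eq: down} gives
\[
\norm{[X']_{k/2}-[X]_{k/2}}\le3\delta,\qquad
\norm{[X'']_{k/2}-[\Theta_{\Phi'}^*X]_{k/2}}\le3\delta+7k^3\delta .
\]
Now use \eqref{eq: res split}, \eqref{eq: no wrap}, the Lipschitz property of the residual, and the induction hypothesis:
\begin{align*}
\res(\hat\Phi,[X]_k)&\le\res(\Phi',[X]_{k/2})+\res(\Phi'',[\Theta_{\Phi'}^*X]_{k/2})\\
&\le2\cdot1.02\cdot20(k/2)^3\delta+6\delta+7k^3\delta\le20k^3\delta .\qedhere
\end{align*}
\end{proof}

The proof of the first estimate does not depend on how the angles were chosen. With prescribed angles, the same recursion therefore evaluates the QSP matrix to accuracy $\eps$ in $\mo(n\log n\log\log(n/\eps))$ operations. The corresponding bound in \cite{NY24} is $\mo(n\log^2n)$.

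A small residual gives accurate angles when $A$ is outer. The proof uses the Riemann--Hilbert system of \cite{ALM26}.

\begin{lemma}\label{lem: forward}
Let $f\in\mathbf S_\eta$ and $X=(A,b)^T$. Extend the maximal solution $\Phi$ by zeros to length $k\ge n+1$. Then every $\hat\Phi\in\RR^k$ satisfies
\[
|\sin(\hat\phi_j-\phi_j)|\le\eta^{-1}\res(\hat\Phi,X)\qquad(0\le j<k).
\]
\end{lemma}

\begin{proof}
Put $\rho=\res(\hat\Phi,X)$ and $m=j+1$. Let $(\hat u,\hat v)^T$ be the first column of the matrix \eqref{eq: Theta form} built from $\hat\phi_0,\ldots,\hat\phi_j$. By \eqref{eq: res split}, the vector
\[
Y=\bigl(\hat u^*A+\hat v^*b,\ z^{-m}(\hat ub-\hat vA)\bigr)^T
\]
has $\norm{P_-Y}\le\rho$. The function $1/A$ is analytic in the closed disk, so $P_-(Y/A)=P_-((P_-Y)/A)$. Hence $\norm{P_-(Y/A)}\le\rho/\sqrt\eta$ by \eqref{eq: A bounds}.

Let $T$ be the $m\times m$ lower triangular Toeplitz matrix of the Taylor coefficients of $b/A$. Identify $\hat u$ and $\hat v$ with their coefficient vectors. The negative coefficients of $Y/A$ are the entries of $T\hat u-\hat v$, together with all entries of $\hat u+T^T\hat v$ except the first. Thus, for some scalar $\mu$,
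\[
\mathcal M\hat{\mathbf x}=\mu\mathbf e_0+\mathbf r,\qquad
\mathcal M=\begin{pmatrix}I&T^T\\-T&I\end{pmatrix},\quad
\hat{\mathbf x}=\begin{pmatrix}\hat u\\ \hat v\end{pmatrix},\quad
\norm{\mathbf r}\le\rho/\sqrt\eta .
\]
Since $\mathcal M-I$ is skew-symmetric, $\norm{\mathcal M^{-1}}_2\le1$. So $\hat{\mathbf x}$ lies within $\rho/\sqrt\eta$ of the line through $\mathcal M^{-1}\mathbf e_0$.

The exact angles have residual zero, because $X$ is the first column of $\Theta_\Phi$. The vector $\mathbf x$ built from them therefore spans this line. Both $\mathbf x$ and $\hat{\mathbf x}$ are unit vectors, so $\mathbf x$ is within $\rho/\sqrt\eta$ of a multiple of $\hat{\mathbf x}$. Keeping only the coordinates $(u_0,v_{m-1})$ and using \eqref{eq: Theta form}, we get
\[
|\sin(\hat\phi_j-\phi_j)|\prod_{i<j}\cos\phi_i\le\rho/\sqrt\eta .
\]
The product is at least $\prod_{i<k}\cos\phi_i=A(0)\ge\sqrt\eta$.
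\end{proof}

\section{Windowed Weiss algorithm for the complementary polynomial}\label{sec: WW}
In this section $b$ may be any complex polynomial of degree at most $n$ with $|b|\le1-\eta$ on $\TT$. We assume
\begin{equation}\label{eq: Lambda assumption}
\eta\ge e^{-\Lambda},\qquad5n\le e^\Lambda .
\end{equation}
Write
\[
w(\theta)=1-|b(e^{\I\theta})|^2=\sum_{|k|\le n}w_ke^{\I k\theta},\qquad\log w(\theta)=\sum_{k\in\ZZ}\ell_ke^{\I k\theta}.
\]
Then $e^{-\Lambda}\le w\le1$, $|w_k|\le1$ and $|\ell_k|\le\Lambda$. As in the Weiss algorithm, we start from the formula
\begin{equation}\label{eq: A exp}
A=e^H,\qquad H(z)=\frac{\ell_0}2+\sum_{k\ge1}\ell_kz^k .
\end{equation}
We will need only $\ell_0,\ldots,\ell_{2n}$. The difficulty is that $\log w$ is nearly singular wherever $w$ is small, so that sampling it on a grid of size $\mo(n)$ gives large aliasing errors.

\subsection{Localization of the logarithm}
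Suppose first that $n\ge\Lambda$. Let $K$ be the power of two with $2n/\Lambda\le K<4n/\Lambda$, and put $M=16\Lambda$ and $N=KM<64n$. We will sample the smoothed function
\begin{equation}\label{eq: h}
h(\theta)=\int_\RR G(y)\log w(\theta-y/K)\,dy=\sum_{k\in\ZZ}\ell_k\hat G(k/K)e^{\I k\theta}.
\end{equation}
Its high frequencies are negligible for every $\eta$ allowed by \eqref{eq: Lambda assumption}. For $0\le k\le2n$ we have $\hat G(k/K)\ge e^{-\Lambda/16}$, so the smoothing can be undone with a loss of $\mo(\Lambda)$ bits.

Up to a negligible error, $h(\theta)$ depends only on the values of $w$ within distance $\mo(1/K)$ of $\theta$. To isolate them, take the centers $\theta_j=\pi j/(2K)$ for $0\le j<4K$. Multiply $w$ by a window around $\theta_j$ and periodize:
\begin{equation}\label{eq: V}
V_j(t)=\sum_{m\in\ZZ}w\Bigl(\theta_j+\frac{t+2\pi m}K\Bigr)e^{-\Lambda(t+2\pi m)^2/4}.
\end{equation}
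This positive function is very close to a trigonometric polynomial of degree $\mo(\Lambda)$. Near $t=0$ the term $m=0$ dominates, and the logarithm turns the window into a known parabola. As we show below,
\begin{equation}\label{eq: local h}
h(\theta_j+t/K)\approx(G*\log V_j)(t)+\frac{\Lambda t^2}4+\frac1{32}\qquad(|t|\le\pi/4).
\end{equation}
Put $t_l=2\pi l/M$. All points $\theta_j+t_l/K$ lie on the uniform grid of size $N$. Those with $-M/8\le l<M/8$ cover it exactly once.

\subsection{Solving the local problems}
It remains to find the Fourier coefficients of the logarithm of a polynomial of low degree. These are power sums of its roots, a classical fact that is also used in \cite{Pen26}. Write $\norm P_1$ for the sum of the moduli of the coefficients of $P$. We use the following result.

\begin{theorem}[{Pan \cite[Theorem 2.1.1]{Pan02}}]\label{thm: Pan}
Let $P$ have degree $m\ge2$, leading coefficient $c$, and all its roots in the closed unit disk. Let $\beta\ge m\log_2m$. One can compute $z_1,\ldots,z_m$ with
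\[
\norm{P-c\textstyle\prod_i(z-z_i)}_1\le2^{-\beta}\norm P_1
\]
deterministically, in $\mo(m\log^2m\,(\log^2m+\log\beta))$ operations at precision $\mo(\beta)$.
\end{theorem}

This bounds only the backward error, and it requires no separation of the roots. That is enough for our purpose.

\begin{lemma}\label{lem: local}
Let $B,D\ge2$ be integers. Let $P$ have degree at most $D$, with $\norm P_1\le2^B$ and $|P|\ge2^{-B}$ on $\TT$. The Fourier coefficients of $\log|P(e^{\I t})|$ with indices $0,\ldots,D$ can be computed to within $2^{-B}$ in $\mo(D\log^2D\,(\log^2D+\log B))$ operations at precision $\mo(B+D\log D)$.
\end{lemma}

\begin{proof}
As in \cite{Mor21}, we add a small monomial to keep the roots bounded. Put
\[
\kappa=2^{-2B-4},\qquad P_1=P+\kappa z^{2D},\qquad\varrho=2^{\lceil(3B+5)/D\rceil}.
\]
For $|z|\ge\varrho$ we have $|P(z)|\le2^B|z|^D<\kappa|z|^{2D}$. Hence the roots of $P_1(\varrho z)$ lie in the unit disk. Also $\norm{P_1(\varrho z)}_1\le2^{B+1}\varrho^{2D}\le2^{7B+2D+11}$.

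Apply \Cref{thm: Pan} to $P_1(\varrho z)$ with $\beta=\max\{9B+2D+15,\ 2D\log_2(2D)\}$, and put $\zeta_i=\varrho z_i$. The polynomial $\tilde P=\kappa\prod_{i=1}^{2D}(z-\zeta_i)$ satisfies $|\tilde P-P_1|\le\kappa$ on $\TT$. Thus $|\tilde P-P|\le2^{-B-3}|P|$ there, and
\[
\bigl|\log|\tilde P|-\log|P|\bigr|\le2^{-B-2}\quad\text{on }\TT .
\]
Let $\xi_i=\overline{\zeta_i}$ if $|\zeta_i|\le1$, and $\xi_i=1/\zeta_i$ otherwise. On $\TT$ we have $|z-\zeta_i|=\max(1,|\zeta_i|)\,|1-\xi_iz|$. The Fourier coefficient of $\log|\tilde P|$ with index $0$ is therefore $\log\kappa+\sum_i\log\max(1,|\zeta_i|)$. The one with index $q\ge1$ is $-s_q/(2q)$, where $s_q=\sum_i\xi_i^q$.

To find the $s_q$, form $Q=\prod_i(1-\xi_iz)$ with a binary tree of FFT multiplications, in $\mo(D\log^2D)$ operations. Then $-zQ'/Q=\sum_{q\ge1}s_qz^q$. Let $r=2^{-\lceil(B+5+\log_2D)/D\rceil}\le1/2$, and let $D'$ be the power of two in $(2D,4D]$. Sample $-zQ'/Q$ at $D'$ equispaced points on $|z|=r$, apply an FFT, and divide the $q$-th coefficient by $r^q$. The result is $\sum_{i\ge0}s_{q+iD'}r^{iD'}$. Since $|s_q|\le2D$, this differs from $s_q$ by at most $4Dr^D\le2^{-B-3}$.

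Finally we bound the rounding errors. A product of $m$ factors of $Q$ has $1$-norm at most $2^m$. Measured against this bound, the error at a node of the tree is at most three times the larger error of its children, plus a polynomial in $D$ times the unit roundoff. On $|z|=r$ we have $|Q|\ge2^{-2D}$, and $r^{-D}=2^{\mo(B+D)}$. So rounding errors are amplified by at most $2^{\mo(B+D)}$ in total. Precision $\mo(B+D)$ keeps their effect below $2^{-B-3}$.
\end{proof}

\Cref{alg: WW} collects the steps. The exponential in \eqref{eq: A exp} is evaluated on a smaller circle, where the tail of $H$ is negligible.

\begin{algorithm}[htbp]
\caption{``Windowed Weiss'' algorithm}
\label{alg: WW}
\begin{algorithmic}[1]
\STATE \textbf{Input:} The coefficients of $b$, and $\Lambda$ satisfying \eqref{eq: Lambda assumption}.
\IF{$n<\Lambda$}
\STATE Compute $z^n(1-bb^*)$. Apply \Cref{lem: local} to it, with $D=2n$ and $B=6\Lambda$, to get $\tilde\ell_0,\ldots,\tilde\ell_{2n}$.
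\ELSE
\STATE Sample $w$ on the uniform grid of size $N$ by an FFT.
\FOR{$j=0,\ldots,4K-1$}
\STATE Approximate $V_j(t_l)$, $0\le l<M$, by the terms $m=0,-1$ of \eqref{eq: V}.
\STATE Compute the discrete Fourier coefficients $\nu_q$ of these values, and set $P_j=\sum_{|q|<8\Lambda}\nu_qz^{q+8\Lambda}$.
\STATE Apply \Cref{lem: local} to $P_j$, with $D=M$ and $B=6\Lambda$, to get $\lambda_q$ for $0\le q<8\Lambda$. Put $\lambda_{-q}=\overline{\lambda_q}$.
\STATE Evaluate $S_j(t)=\sum_{|q|<8\Lambda}\lambda_q\hat G(q)e^{\I qt}$ at the points $t_l$ by an FFT.
\STATE Set $\tilde h(\theta_j+t_l/K)=S_j(t_l)+\Lambda t_l^2/4+1/32$ for $-M/8\le l<M/8$.
\ENDFOR
\STATE For $0\le k\le2n$, let $\tilde\ell_k$ be the $k$-th discrete Fourier coefficient of $\tilde h$ divided by $\hat G(k/K)$.
\ENDIF
\STATE Let $r=e^{-\Lambda/(2n)}$. Evaluate $\tilde H=\tilde\ell_0/2+\sum_{k=1}^{2n}\tilde\ell_kz^k$ at $N'$ equispaced points on $|z|=r$, where $N'$ is the power of two in $(2n,4n]$.
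\STATE For $0\le k\le n$, let $\tilde A_k$ be the $k$-th discrete Fourier coefficient of the samples of $e^{\tilde H}$ divided by $r^k$.
\STATE \textbf{Output:} $\tilde A=\sum_{k=0}^n\tilde A_kz^k$.
\end{algorithmic}
\end{algorithm}

\subsection{Complexity Analysis}\label{sec: WW complexity}
The algorithm performs $\mo(1)$ FFTs of length $\mo(n)$ and $\mo(n/\Lambda)$ FFTs of length $M$. It also evaluates $\mo(n)$ elementary functions. This takes $\mo(n\log n+n\log\Lambda)$ operations at precision $\mo(\Lambda)$.

If $n\ge\Lambda$, there are $4K=\mo(n/\Lambda)$ calls to \Cref{lem: local}, each of cost $\mo(\Lambda\log^4\Lambda)$. If $n<\Lambda$, there is one call, of cost $\mo(n\log^4\Lambda)$. In both cases these calls take $\mo(n\log^4\Lambda)$ operations at precision $\mo(\Lambda\log\Lambda)$.

\subsection{Stability Analysis}

\begin{theorem}\label{thm: WW}
Under \eqref{eq: Lambda assumption}, the computed output of \Cref{alg: WW} satisfies
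\[
\norm{\tilde A-A}\le11ne^{-\Lambda/2}.
\]
\end{theorem}

\begin{proof}
Apart from the calls to \Cref{lem: local}, the algorithm consists of FFTs, pointwise products and sums, multiplications by factors of size at most $e^{\Lambda}$, and exponentials of numbers with real part at most $1$. The inputs and outputs of these steps have size $e^{\mo(\Lambda)}$. With $C$ large enough, each block of the algorithm therefore has rounding error at most $e^{-10\Lambda}$. This includes the error from reading $b$ to the working precision. The estimates below leave room for these errors.

We first prove
\begin{equation}\label{eq: ell error}
|\tilde\ell_k-\ell_k|\le e^{-\Lambda}\qquad(0\le k\le2n).
\end{equation}
If $n<\Lambda$, this follows directly from \Cref{lem: local}, because $w\ge e^{-\Lambda}$. Suppose $n\ge\Lambda$.

By \Cref{lem: window}(b) below, truncation and aliasing each change $V_j$ by at most $3e^{-55\Lambda}$. The terms of \eqref{eq: V} omitted from a sample have $|t_l+2\pi m|\ge2\pi$, so they sum to at most $3e^{-9.8\Lambda}$. Hence, for all $t$,
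\[
|e^{-8\I\Lambda t}P_j(e^{\I t})-V_j(t)|\le6e^{-55\Lambda}+3Me^{-9.8\Lambda}+e^{-10\Lambda}\le e^{-8\Lambda}.
\]
Together with \Cref{lem: window}(a), this shows that $P_j$ meets the hypotheses of \Cref{lem: local} with $B=6\Lambda$. It also gives $\bigl|\log|P_j(e^{\I t})|-\log V_j(t)\bigr|\le e^{-4\Lambda}$. Since $2^{-6\Lambda}\le e^{-4\Lambda}$, each $\lambda_q$ is within $2e^{-4\Lambda}$ of the corresponding Fourier coefficient of $\log V_j$.

All Fourier coefficients of $\log V_j$ have modulus at most $3.5\Lambda$. By \eqref{eq: G tails},
\[
|S_j-G*\log V_j|\le2Me^{-4\Lambda}+14\Lambda e^{-4\Lambda}=46\Lambda e^{-4\Lambda}.
\]
With \Cref{lem: window}(c) and $\Lambda\ge64$, we conclude that $|\tilde h-h|\le e^{-2\Lambda}$ at every grid point.

By \eqref{eq: h}, the $k$-th discrete Fourier coefficient of the exact samples of $h$ is
\[
\ell_k\hat G(k/K)+\sum_{i\ne0}\ell_{k+iN}\hat G(k/K+iM).
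\]
For $0\le k\le2n$ we have $k/K\le\Lambda$, so $|k/K+iM|\ge15|i|\Lambda$. The sum is thus at most $3\Lambda e^{-14\Lambda}$ in modulus. Dividing by $\hat G(k/K)\ge e^{-\Lambda/16}$ proves \eqref{eq: ell error}.

Next, $r^{2n}=e^{-\Lambda}$ and $r/(1-r)\le2n/\Lambda$. On $|z|=r$ it follows that
\[
|\tilde H-H|\le(2n+1)e^{-\Lambda}+\frac{\Lambda r^{2n+1}}{1-r}\le5ne^{-\Lambda}\le1 .
\]
As $|A|\le1$, this gives $|e^{\tilde H}-A|\le10ne^{-\Lambda}$ on that circle. The degree of $A$ is less than $N'$, so its samples have no aliasing. Parseval's identity yields
\[
\sum_{k=0}^nr^{2k}|\tilde A_k-A_k|^2\le(10ne^{-\Lambda})^2 .
\]
Since $r^{-n}=e^{\Lambda/2}$, the claim follows after adding the rounding error.
\end{proof}

\begin{lemma}\label{lem: window}
Assume \eqref{eq: Lambda assumption} and $n\ge\Lambda$. For every $j$:
\begin{itemize}
\item[(a)] $e^{-3.5\Lambda}\le V_j\le2$;
\item[(b)] the Fourier coefficients of $V_j$ satisfy $\sum_{|q|\ge8\Lambda}|\hat V_j(q)|\le3e^{-55\Lambda}$;
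\item[(c)] the two sides of \eqref{eq: local h} differ by at most $10\Lambda e^{-2.4\Lambda}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) One term of \eqref{eq: V} has $|t+2\pi m|\le\pi$, and it is at least $e^{-\Lambda-\pi^2\Lambda/4}$. The upper bound follows from $w\le1$.

(b) Unfolding the sum in \eqref{eq: V} gives a Gaussian integral:
\[
\hat V_j(q)=\frac1{\sqrt{\pi\Lambda}}\sum_{|k|\le n}w_ke^{\I k\theta_j}e^{-(q-k/K)^2/\Lambda}.
\]
Here $|k/K|\le\Lambda/2$ and $2n+1\le e^\Lambda$. The tail is therefore at most
\[
2e^\Lambda\sum_{i\ge0}e^{-(7.5\Lambda+i)^2/\Lambda}\le3e^{-55\Lambda}.
\]

(c) For $t\in\RR$, define
\[
E(t)=\log V_j(t)-\log w(\theta_j+t/K)+\Lambda t^2/4 .
\]
The variance of $G$ is $1/(8\Lambda)$, so the right side of \eqref{eq: local h} minus the left side equals $(G*E)(t)$. For $|t|\le\pi/2$, comparing the terms of \eqref{eq: V} with the term $m=0$ gives
\[
0\le E(t)\le e^\Lambda\sum_{m\ne0}e^{-\Lambda(\pi^2m^2+\pi mt)}\le e^\Lambda\sum_{m\ne0}e^{-\pi^2\Lambda m^2/2}\le3e^{-3.9\Lambda}.
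\]
For all $t$, part (a) gives $|E(t)|\le4.5\Lambda+\Lambda t^2/4$.

Now let $|t|\le\pi/4$. If $|y|\le\pi/4$, the first bound applies to $E(t-y)$. If $|y|>\pi/4$, then $|t-y|\le2|y|$, and the second bound gives $|E(t-y)|\le4.5\Lambda e^{y^2}$. By \eqref{eq: G tails},
\[
|(G*E)(t)|\le3e^{-3.9\Lambda}+9\Lambda e^{-2.4\Lambda}\le10\Lambda e^{-2.4\Lambda}.\qedhere
\]
\end{proof}

\section{The combined algorithm and its optimality}\label{sec: proofs}

\subsection{Application to phase factor finding}
\Cref{alg: main} runs the two methods in sequence.

\begin{algorithm}[htbp]
\caption{Phase factor finding}
\label{alg: main}
\begin{algorithmic}
\STATE \textbf{Input:} A target $f\in\mathbf S_\eta$, and the parameters $\eta$ and $\eps$.
\STATE Let $\Lambda$ be the least power of two with $\Lambda\ge\max\{64,\ 2\log(26n/(\eps\eta^{3/2}))\}$.
\STATE Form $b$ by replacing each Chebyshev polynomial $T_j$ in $f$ with $(z^{(n+j)/2}+z^{(n-j)/2})/2$.
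\STATE Compute $\tilde A$ by \Cref{alg: WW}.
\STATE Let $k$ be the power of two in $(n,2n]$. Sample $(\tilde A,b)^T$ at the $2k$-th roots of unity to get $\tilde X$.
\STATE Compute $\hat\Phi$ by $\mathrm{MLS}(k,\tilde X)$.
\STATE \textbf{Output:} $(\hat\phi_{\min(j,n-j)})_{j=0}^n$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of \Cref{thm: main}]
The choice of $\Lambda$ gives $\Lambda=\mo(L)$ and $ne^{-\Lambda/2}\le\eps\eta^{3/2}/26$. In particular, \eqref{eq: Lambda assumption} holds and $k^3\delta\le10^{-3}$. The operation counts follow from \Cref{sec: MLS complexity,sec: WW complexity}. Multiplying them by the bit costs $\mo(L\log L)$ and $\mo(L\log^2L)$ of one operation at the two precisions gives the bit complexity.

Let $X=(A,b)^T$. By \Cref{thm: WW}, and allowing for rounding, $\norm{\tilde X-X}\le12ne^{-\Lambda/2}$. Hence $\norm{\tilde X}\le2$. Since $X$ is real and has degree less than $k$, also $\norm{[\tilde X]_k-X}\le12ne^{-\Lambda/2}$. By \Cref{thm: MLS},
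\[
\res(\hat\Phi,X)\le40k^3\delta+12ne^{-\Lambda/2}\le13ne^{-\Lambda/2}\le\eps\eta^{3/2}/2 .
\]
\Cref{lem: forward} now gives $|\sin(\hat\phi_j-\phi_j)|\le\eps\sqrt\eta/2$.

We have $\cos\phi_j\ge A(0)\ge\sqrt\eta$ and $|\hat\phi_j|\le\pi/2$. Thus $|\hat\phi_j-\phi_j|\le\pi-\arcsin\sqrt\eta$. The sine is at least $\sqrt\eta$ on $[\pi/2,\pi-\arcsin\sqrt\eta]$, so in fact $|\hat\phi_j-\phi_j|<\pi/2$. Therefore
\[
|\hat\phi_j-\phi_j|\le\frac\pi2|\sin(\hat\phi_j-\phi_j)|\le\eps .
\]
The last step of the algorithm preserves this bound because $\Phi$ is symmetric.
\end{proof}

\begin{proof}[Proof of \Cref{thm: residual}]
Apply \Cref{thm: main} to $(1-\eps/2)f\in\mathbf S_{\eps/2}$ with accuracy $\eps/(2n+2)$. Then $L=\mo(\log(n/\eps))$. The factors of $U$ are unitary, so
\[
|g(x,\hat\Phi)-g(x,\Phi)|\le\sum_j|\hat\phi_j-\phi_j|\le\eps/2 .
\]
The rescaling changes $f$ by at most $\eps/2$.
\end{proof}

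\subsection{Lower bounds}

\begin{proof}[Proof of \Cref{thm: lower}]
(i) The targets form the unit ball of a real normed space of dimension $\lfloor n/2\rfloor+1$, and every $g(\cdot,\Phi)$ lies in this space. One output serves only the targets in a ball of radius $\eps$. By comparing volumes, at least $\eps^{-(\lfloor n/2\rfloor+1)}$ distinct outputs occur. There are fewer than $2^{s+1}$ binary strings of length at most $s$, which gives the bound.

(ii) Answer each request by rounding the coefficient to the nearest multiple of $2^{-t}$. Suppose the maximal solutions of $f$ and $f+\alpha T_{2j}$ differ by more than $2\eps$ in some entry. On input $f$, the algorithm must then read the coefficient of $T_{2j}$ with $t>\log_2(1/|\alpha|)-1$. Otherwise its answers would be valid for both targets. We apply this observation twice, for all $0\le j\le n/2$.

First take $f=0$, whose maximal solution is zero, and $\alpha=8\eps$. For the perturbed target, the lowest nonzero coefficient of $b$ has index $i=n/2-j$ and is at least $4\eps$. Layer stripping gives $\phi_0=\cdots=\phi_{i-1}=0$ and $\tan\phi_i=b_i/A(0)\ge4\eps$. So $\phi_i>2\eps$, and the cost on this input is $\Omega(n\log(1/\eps))$.

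Next take
\[
f(x)=(1-2\eta)\bigl(1-(1-x^{2m^2})^m\bigr),\qquad f_\pm=f\pm\eta T_{2j}.
\]
These targets have degree at most $n$ and lie in $\mathbf S_\eta$. Let $A$ and $A_\pm$ be their outer complements. Put $x=\cos\theta$, and let $\langle\cdot\rangle$ be the mean over $|\theta|\le\pi/2$. By \eqref{eq: A exp}, $2\log A(0)=\langle\log(1-f^2)\rangle$. Using $1-f^2\ge(1-x^{2m^2})^m$ and $\langle x^{2s}\rangle\le(\pi s)^{-1/2}$, we find
\[
-2\log A(0)\le m\sum_{i\ge1}\frac{\langle x^{2m^2i}\rangle}i\le\frac1{\sqrt\pi}\sum_{i\ge1}i^{-3/2}\le\frac32 .
\]

Let $\vartheta=1/(\sqrt2\,m)$. For $|\theta|\le\vartheta$ we have $x^{2m^2}\ge1/2$, and hence $1-f\le3\eta$. Moreover, for every $\theta$,
\[
\frac{(1-f_+^2)(1-f_-^2)}{(1-f^2)^2}=\Bigl(1-\frac{\eta^2\cos^22j\theta}{(1-f)^2}\Bigr)\Bigl(1-\frac{\eta^2\cos^22j\theta}{(1+f)^2}\Bigr).
\]
Take logarithms and average. Since $\sin(y)/y\ge-1/4$, we obtain
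\[
2\log\frac{A_+(0)A_-(0)}{A(0)^2}\le-\frac1{9\pi}\int_{-\vartheta}^{\vartheta}\cos^2(2j\theta)\,d\theta\le-\frac{\vartheta}{12\pi}\le-\frac1{54m}.
\]
For one choice of sign, therefore,
\[
A(0)-A_\pm(0)\ge e^{-3/4}\bigl(1-e^{-1/(216m)}\bigr)\ge\frac1{460m}.
\]
Recall that $A(0)=\prod_i\cos\phi_i$, and that this product is $1$-Lipschitz in each angle. Some entry of the two maximal solutions thus differs by at least $1/(460m(n+1))>2\eps$. The cost on input $f$ is $\Omega(n\log(1/\eta))$. The larger of the two costs is $\Omega(n\log(1/(\eta\eps)))$.
\end{proof}

\end{document}
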